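\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Closed Essential Surfaces in Montesinos Knots]{The Number of Closed Essential Surfaces in Montesinos Knots with Any Number of Rational Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count, up to isotopy, the closed connected essential surfaces in the complement of a Montesinos knot with $k\geq4$ rational tangles and arbitrary denominators. The number of genus at most $G$ is asymptotic to a constant times $G^{3k-10}$. Outside one family with five tangles, we also find an asymptotic formula for each individual genus in terms of Jordan totients. When all denominators are odd, its constant is an explicit rational number. For four tangles we extend Basilio's exact count to knots with a denominator equal to 2.
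\end{abstract}

\maketitle
\tableofcontents

\section{Motivation}

The complement of a hyperbolic knot $K$ contains finitely many closed essential surfaces of each genus \cite{JO}. Let $a_K(g)$ be the number of isotopy classes of connected ones of genus $g$. Dunfield, Garoufalidis, and Rubinstein \cite{DGR} proved that the count by Euler characteristic is eventually a quasi-polynomial if disconnected surfaces are included. For connected surfaces they conjectured that $\sum_{g\le G}a_K(g)$, when nonzero, is asymptotic to a constant times an integer power of $G$.

Montesinos knots are a natural test case, since Oertel \cite{Oer} showed that their closed essential surfaces come from tubing 4-punctured spheres. With at most three tangles there are no such surfaces. With four tangles, all of denominator at least 3, Basilio \cite{Bas} proved that $a_K(2)=12$ and $a_K(g)=8\varphi(g-1)$ for $g\geq3$. We remove both of these hypotheses.

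A Montesinos knot $K(p_1/q_1,\ldots,p_k/q_k)$ has at most one even denominator. We say that it has \emph{odd type} if every $q_i$ is odd, \emph{even type} if some $q_i\geq4$ is even, and \emph{clasp type} if some $q_i=2$. The Jordan totient is $J_d(n)=n^d\prod_{p\mid n}(1-p^{-d})$, so that $J_1=\varphi$.

\begin{Th}\label{main}
Let $K=K(p_1/q_1,\ldots,p_k/q_k)$ be a Montesinos knot with $k\geq4$ and all $q_i\geq2$, and put $d=3k-11$. The constants below depend only on $k$ and the type of $K$.
\begin{enumerate}
\item There is a constant $\kappa>0$ such that $\sum_{g\le G}a_K(g)\sim\kappa\,G^{3k-10}$. If $k\geq5$, then $a_K(g)/g^d$ lies between two positive constants for all large $g$.
\item Suppose that $k\geq5$, and that $k\geq6$ if $K$ has even type. Then
\[
a_K(g)=A\,J_d(g-1)+B\,(g-1)J_{d-1}(g-1)+o(g^d).
\]
Here $A>0$. The constant $B$ is positive in even type and zero otherwise.
\item In odd type, $A$ is the rational number
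\[
A=(3k-9)(3k-10)\,k\,2^{k-3}\sum_{a=1}^{k-3}\int_{-1}^1 f_a(t)f_{k-2-a}(t)\,dt,
\]
where
\[
f_a(t)=\frac1{((a-1)!)^3}\int_0^{(1-|t|)/2}\bigl(x(x+|t|)(1-|t|-2x)\bigr)^{a-1}dx.
\]
In particular $A=15/4$ for $k=5$, and $A=79/280$ for $k=6$.
\item If $k=4$ and $K$ has clasp type, then $a_K(2)=8$ and $a_K(g)=4\varphi(g-1)$ for $g\geq3$.
\end{enumerate}
\end{Th}

Part (1) proves the conjecture of \cite{DGR} for all Montesinos knots. Following \cite{DGR}, call $a_K$ \emph{regular} if $\sum_{m\mid n}a_K(m+1)$ is a quasi-polynomial for large $n$. For Basilio's knots this sum is $8n+4$. No exact formula of this kind holds in general.

\begin{Cor}\label{irregular}
If $K$ has even type and $k\geq6$, then $a_K$ is not regular.
\end{Cor}

Besides \cite{Bas}, the closest work is by Lee, who determined the count for the knot $K13n586$ \cite{Lee1} and for the manifold $o9_{41176}$ \cite{Lee2}. The latter was the first example proved to be irregular. In all of these cases the count grows at most linearly. Ellefsen \cite{Ell} identified the growth exponent of the count of possibly disconnected surfaces, and Lackenby and Tsvietkova \cite{LT} gave upper bounds for general hyperbolic 3-manifolds.

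Our error term in (2) has no rate. For five tangles of even type we prove only (1); there the count contains a meander problem, as Section~\ref{five} explains.

Sections~\ref{background} and~\ref{convention} contain background and conventions, and Section~\ref{idea} outlines the argument. Section~\ref{tools} encodes surfaces by diagrams. Sections~\ref{four}, \ref{general}, and~\ref{five} count the connected diagrams. Section~\ref{distinct} shows that the resulting surfaces are essential and distinct, and completes the proofs.

\section{Background}\label{background}

We use the description of $K$ in \cite{Oer}; see also \cite[Section 6]{Bas}. The orbifold with underlying space $S^3$ and singular set $K$ of order 2 is Seifert fibered over a polygon $P$ with $k$ mirror sides and angles $\pi/q_i$. The fiber over an interior point is a circle $\alpha$, the \emph{axis}. Over a segment from this point to a side lies a disk meeting $K$ twice, which we call a \emph{face}. Taking one face for each side cuts $(S^3,K)$ into the $k$ rational tangles, one for each corner. Over each side lie two \emph{connecting arcs} of $K$.

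If $q_i$ is odd, the strands of the $i$th tangle run from one face to the other. If $q_i$ is even, each strand returns to the face where it starts. Thus $K$ travels twice around $\partial P$ in odd type. Otherwise it leaves the even corner, travels once around $\partial P$, and retraces its path. A strand of a tangle with $q_i=2$ is a \emph{clasp}.

A \emph{diagonal} is an arc in $P$ joining two non-adjacent sides. Over it lies a sphere with four \emph{punctures}, its points of intersection with $K$. A \emph{system} is a nonempty finite set of disjoint diagonals, up to isotopy, with parallel copies allowed. An \emph{ear} is a complementary region adjacent to just one diagonal.

\begin{Th}[{Oertel \cite[Theorem 1 and Corollary 2.14]{Oer}}]\label{oertel}
Every closed connected essential surface in the complement of a Montesinos knot is isotopic to one obtained from the spheres over a system by successively joining pairs of punctures with tubes along $K$.
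\end{Th}

We need three further results. First, a word of length at least $a+b$ with periods $a$ and $b$ has period $\gcd(a,b)$ \cite{FW}. Second, the first return map of a right-continuous interval exchange to a finite union of half-open intervals is defined everywhere, and is again an interval exchange \cite[Chapter 5]{CFS}. The third is a special case of Mirzakhani's equidistribution theorem.

\begin{Th}[Mirzakhani \cite{Mir}]\label{mirz}
There is a constant $\rho>0$ with the following property. Let $V$ be a bounded set of measured laminations on the 5-punctured sphere, whose boundary has Thurston measure zero. Then $LV$ contains $(\rho\operatorname{vol}(V)+o(1))L^4$ simple closed curves as $L\to\infty$.
\end{Th}

\section{Convention}\label{convention}

The knot $K$ is oriented, $k\geq4$, and all $q_i\geq2$. Then $K$ is prime and $P$ is a hyperbolic polygon. The letter $n$ denotes the number of diagonals in a system. Tubing the corresponding spheres gives Euler characteristic $-2n$, so a connected surface has genus $n+1$. Since each strand crosses a face either once or an even number of times, and there are two strands, $\alpha$ has even linking number with $K$.

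\section{Idea of the Proof}\label{idea}

A surface is recorded by a system together with a sign at each puncture. Nearly all connected surfaces correspond to integer points in finitely many cones of dimension $3k-10$. As in \cite{AHT,Lee1}, their components are the orbits of a family of interval pairings.

We study these pairings at a generic real point of a cone. Either there is a finite orbit, and nearby surfaces are disconnected, or all orbits are dense. In the second case each orbit is a union of orbits of an interval exchange, and we call their number the flux. Computing its parity at two different points shows that the flux is infinite. This forces small periods, and nearby surfaces are then connected exactly when a greatest common divisor equals 1. The outcome resembles the homogeneous case in the theory of systems of isometries \cite{GLP}, but we argue directly.

\section{Tools and Definitions Used for Counting Surfaces}\label{tools}

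\subsection{Diagrams}
The following is a version of Basilio's punctured partitioned chord diagrams.

\begin{Def}
A \emph{diagram} is a system of $n$ diagonals together with a sign at each of its $4n$ punctures, exactly $2n$ of the signs being minus.
\end{Def}

Read $+$ and $-$ cyclically along $K$ as opening and closing brackets. This pairs the punctures by \emph{chords}, which can be drawn disjointly in the annulus $K\times(0,1]$ with ends on $K\times\{1\}$. The subarc of $K$ from the $+$ end of a chord to its $-$ end lies \emph{beneath} the chord. Revolving the chords about $K$ gives tubes, and hence a closed surface. Every way of tubing the spheres arises from exactly one choice of signs. We call a diagram connected if its surface is.

A chord is \emph{short} if there are no punctures beneath it. A diagram is \emph{admissible} if no short chord stays within a connecting arc. Equivalently, the signs on each connecting arc read $-\cdots-+\cdots+$, where either run may be empty. A \emph{clasp chord} is a short chord that passes through a clasp and no other strand. An admissible diagram is \emph{rigid} if it has no clasp chord. Outside clasp type, admissible and rigid mean the same thing.

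\begin{Th}\label{classify}
The surface of a rigid diagram is essential, and distinct rigid diagrams give non-isotopic surfaces.
\end{Th}

The proof is in Section~\ref{distinct}. When all $q_i\geq3$, the first assertion is contained in \cite[Theorem 2]{Oer}, and for $k=4$ the second was proved in \cite{Bas}.

\begin{Lemma}\label{slide}
The surface of an inadmissible diagram is compressible. In clasp type the following also hold.
\begin{enumerate}
\item If the corner with $q_i=2$ lies in an ear with exactly one other corner, then a clasp chord makes the surface compressible.
\item Fix one of the two clasps. Every connected essential surface has an admissible diagram with no clasp chord along that clasp.
\end{enumerate}
\end{Lemma}

\begin{proof}
A short chord within a connecting arc joins two parallel copies of a face. In the face, take an arc from the tubed puncture to itself that encircles the other puncture. Its product with an interval is a disk. The boundary of this disk crosses the tube twice and is otherwise made of essential arcs in the punctured spheres, so the disk is a compressing disk.

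The exterior of a tangle with $q_i=2$ is the product of a once-holed torus and an interval. Each end of the product is a face tubed along a clasp. If there is a clasp chord, then one end lies in the surface. The rest of the surface misses the product, because the other tubes are closer to $K$. Pushing across the product moves an endpoint of a diagonal past the corner, and replaces the chord by one along the other clasp.

If the new arc in $P$ is a diagonal, we have a new diagram for the same surface. Otherwise the arc cuts off a single corner, and the disk separating the strands of that tangle compresses the surface. This proves (1). For (2), start from Theorem~\ref{oertel} and repeat the move. Each move decreases the number of endpoints on a fixed side of $P$.
\end{proof}

\subsection{Cells}
From now on, an \emph{arc of $K$} means a connecting arc that carries punctures. A \emph{junction} is the part of $K$ between two consecutive arcs. It is a \emph{peak} if it lies beneath a short chord. In an admissible diagram, a junction fails to be a peak exactly when the arc before it is all minus or the arc after it is all plus. We call such arcs \emph{monotone}.

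Each ear contains two junctions. If both are peaks, the sphere bounding the ear is tubed to itself and forms a genus 2 component. Hence
\begin{equation}\label{ear}
\text{in a connected diagram with $n\geq2$, each ear has a junction that is not a peak.}
\end{equation}

\begin{Def}
Let $k\geq5$. Choose $k-3$ disjoint non-parallel diagonals with exactly two ears. They use $k-2$ sides. In each ear choose a junction, and declare either that the arc before it is all minus or that the arc after it is all plus. The two declared arcs must be different.

The associated \emph{cell} consists of positive real weights on the diagonals, with sum $n$, together with a number $0<x_a<l_a$ for each of the other $2k-6$ arcs. Here $l_a$ is the total weight on the arc $a$, and $x_a$ is its amount of minus signs. The total amount of minus signs is required to be $2n$.
\end{Def}

A nonempty cell is an open cone of dimension $3k-10$, and its integer points are admissible diagrams. In odd and even type, every cell is \emph{permitted}. In clasp type, a cell is permitted if the corner with $q_i=2$ lies in an ear and the chosen junction of that ear is the one passing through a clasp alone. Diagrams in permitted cells are rigid.

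\begin{Lemma}\label{cells}
For $k\geq5$, the number $a_K(n+1)$ differs by $O(n^{d-1})$ from the number of connected diagrams with $n$ diagonals in permitted cells.
\end{Lemma}

\begin{proof}
Consider connected admissible diagrams with $n\geq2$ that have $w$ parallel classes of diagonals, $e\geq2$ ears, $m$ used sides, and a given set of $e'$ monotone arcs. Then $w\le k-3$. Each ear contains an unused side, so $m\le k-e$. A monotone arc accounts for just one junction, so $e'\geq e$ by \eqref{ear}.

If all arcs are monotone, these diagrams lie in a cone of dimension at most $k-3$. Otherwise the dimension is at most
\[
w+2m-e'-1\le 3k-4-3e\le 3k-10,
\]
with equality only for cells. So $O(n^{d-1})$ connected admissible diagrams lie outside the cells.

In clasp type, consider a cell that is not permitted. Either its diagrams have clasp chords along both clasps, or they are compressible by Lemma~\ref{slide}(1). The result now follows from Lemma~\ref{slide} and Theorems~\ref{oertel} and~\ref{classify}.
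\end{proof}

\subsection{Coordinates on a cell}
Fix a point of a cell. Give each side of $P$ a length equal to the total weight ending on it. Then $\partial P$ becomes a circle $S=\R/2n\Z$. The ears collapse to $0$ and $n$, and each diagonal joins a point $s$ to $-s$. The other corners lie at points $c_1,\ldots,c_{k-4}$. If there is an even corner outside the ears, let $\theta$ be the corresponding $c_j$. Otherwise put $\theta=0$, and if there is an even corner let its ear be $0$.

Similarly $K$ becomes a circle $C=\R/4n\Z$, with origin over $\theta$. Define
\[
p(u)=u+\theta\quad(0\le u<2n),\qquad p(u)=u-\theta\quad(-2n\le u<0).
\]
This takes values in $\R/4n\Z$, and we also write $p$ for its reduction to $S$. The map $p\colon C\to S$ is two-to-one, and the diagonal under $u$ has endpoints $\pm p(u)$. We have $p(-u)=-p(u)$, except at the peaks $0$ and $2n$ when $\theta\ne0$. The two peaks over a corner $c_j\neq\theta$ have the form $u,u+2n$ in odd type, and $u,-u$ otherwise.

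Let $h\colon C\to\R$ have slope $\pm1$ according to the signs. It has $2k-6$ local maxima, which are the peaks. It has $2k-6$ local minima, or \emph{valleys}, one in each non-monotone arc.

Let $\Lambda$ be the group of linear forms on the cell generated by the weights and the $x_a$. It is free of rank $3k-10$. A point of the cell is \emph{generic} if no nonzero element of $\Lambda$ vanishes there. At a generic point we regard $\Lambda$ as a subgroup of $\R$.

Put $\Lambda_1=\langle n,c_1,\ldots,c_{k-4}\rangle$. The quotient $\Lambda/\Lambda_1$ is generated by the valleys, with the single relation that their sum is zero. There are at least four valleys, so we obtain:

\begin{Lemma}\label{modtwo}
The points $0,n,c_j$ and the points $p(y)$, for $y$ a valley, are pairwise incongruent modulo $2\Lambda$. No $p(y)$ lies in $\Lambda_1+2\Lambda$, and the valleys are distinct modulo $\Lambda_1+2\Lambda$.
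\end{Lemma}

The difference in height of two valleys is congruent modulo $2\Lambda$ to their distance. So at a generic point the valleys have distinct heights. The lowest valley $r$ is the \emph{root}. Every other valley $y$ has three \emph{prongs}: $y$ itself, and the nearest point on each side of $y$ with the same height.

The chords define an involution $\tau$ on the complement of the prongs, whose fixed points are the peaks and the root. It reflects each complementary interval onto itself or onto another one. A $\tau$-orbit of these intervals is a \emph{band}. There are $2k-6$ \emph{outer} bands, each symmetric about a peak and reaching to the nearer adjacent valley. The other $2k-7$ bands, including the one containing $r$, are \emph{inner}.

On a band $e$, the sum $p(u)+p(\tau u)$ has a constant value $2b_e$ modulo $4n$. An outer band at an ear or over $\theta$ has $b_e\in n\Z$, and we call it \emph{trivial}. An outer band over $c_j\ne\theta$ has $b_e=c_j$ in odd type and $b_e=\pm c_j$ otherwise, modulo $2n$.

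\begin{Lemma}\label{basis}
The forms $n,c_1,\ldots,c_{k-4}$ and the $b_e$ of the inner bands are a basis of $\Lambda$. The three prongs of a valley have $p$-values congruent modulo $2\Lambda$.
\end{Lemma}

\begin{proof}
Each pair of prongs of a valley $y$ bounds one band. Let $e_1,e_2$ be the two bands above $y$, and $e_3$ the one below. Then $p(y)=b_{e_1}+b_{e_2}-b_{e_3}$ modulo $2n$. Also $p(r)=b_e$ for the band containing $r$. Working down from the peaks, we see that every $b_e$ lies in $\Lambda$ and that the listed forms generate $\Lambda$. There are $3k-10$ of them. The last claim follows from $p(u)+p(\tau u)=2b_e$.
\end{proof}

Let $\Lambda_0$ be the subgroup generated by $n$, the $c_j\neq\theta$, and the $p(y)$. The same proof shows that it is spanned by this basis with $\theta$ omitted. Thus $\Lambda_0=\Lambda$ if $\theta=0$, and $\Lambda=\Lambda_0\oplus\Z\theta$ otherwise.

Each complementary interval of the prongs gives a translation between open subsets of $S$,
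\[
p(u)\longmapsto-p(\tau u)=p(u)-2b_e.
\]
We call these the \emph{generators}. A \emph{word} is a composition of generators and their inverses, and an \emph{orbit} is an equivalence class under words. The negative of an orbit is an orbit. At an integer point of the cell, the spheres are the pairs $\pm s$ of half-odd integers in $S$. The components of the surface are their classes under words and $s\mapsto-s$.

We say that $\lambda'$ is \emph{near} $\lambda$ if the two points are close after scaling to $n=1$. Near a generic point, the prongs and the generators are given by the same linear forms.

\section{Surface Counts for Four Tangles}\label{four}

The following argument also recovers Basilio's count.

\begin{Prop}\label{fourprop}
Let $k=4$. In odd or even type, $a_K(2)=12$ and $a_K(n+1)=8\varphi(n)$ for $n\geq2$. In clasp type these numbers are $8$ and $4\varphi(n)$.
\end{Prop}

\begin{proof}
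By Theorem~\ref{classify} and Lemma~\ref{slide}, we must count connected rigid diagrams. A system consists of $n$ copies of one of two diagonals. It has four arcs $R_1,\ldots,R_4$, and opposite junctions lie in the same ear. In clasp type, exactly one junction is forbidden to be a peak. For $n=1$ there are six choices of signs, two of which have a peak at a given junction. This gives $12$ and $8$.

Let $n\geq2$. By \eqref{ear}, two consecutive junctions are not peaks, say those at the ends of $R_1$. Along $R_4R_1R_2$ the signs are then a run of minus signs followed by a run of plus signs. Since $2n$ signs are minus, for some $0\le j\le n$ we have
\[
R_1=-^j+^{n-j},\qquad R_2=+^n,\qquad R_3=-^{n-j}+^j,\qquad R_4=-^n.
\]
Parametrize $K$ by $\R/4n\Z$ with $R_1=[0,n]$. The chords with an end on $R_3$ join a sphere to itself. The others join $u$ to $2j-u$ for $|u-j|<n$. So the components are the orbits of the half-odd integers under $u\mapsto-u$, $u\mapsto u+2n$, and $u\mapsto2j-u$. There are $\gcd(j,n)$ of these.

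Thus $\varphi(n)$ values of $j$ give a connected surface. For these values both ends of $R_3$ are peaks, so the diagram determines $R_1$. There are four choices of $R_1$, of which two are allowed in clasp type.
\end{proof}

\section{Surface Counts for Five or More Tangles}\label{general}

Fix a generic point $\lambda$ of a cell. Let $\Phi(u)=-\tau(u)$, extended to a right-continuous interval exchange of $C$. On the band $e$ we have $p(\Phi u)=p(u)-2b_e$.

By Lemma~\ref{basis} there is a homomorphism $\ell\colon\Lambda\to\Z$ with
\[
\ell(n)=0,\qquad \ell(b_e)=1\ \text{ for inner }e,\qquad
\ell(c_j)=\begin{cases}1&\text{in odd type,}\\0&\text{otherwise.}\end{cases}
\]
Then $\ell(b_e)\in\{0,1\}$ for every band. Let $Y\subset C$ be the union of the bands with $\ell(b_e)=1$, taken as half-open intervals. Let $\Psi$ be the first return map of $\Phi$ to $Y$. It satisfies
\begin{equation}\label{level}
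\ell\bigl(p(\Psi u)-p(u)\bigr)=-2 .
\end{equation}

\subsection{Finite orbits}
An orbit, or a point of it, is \emph{regular} if the orbit contains no point $\pm p(x)$ with $x$ a prong. The preimage of a regular orbit is $\Phi$-invariant. We say that $\lambda$ is \emph{split} if there is a finite regular orbit. By \eqref{level}, the preimage of such an orbit misses $Y$.

A finite regular orbit persists under small changes of its base point and of $\lambda$. Hence
\begin{equation}\label{splitdisc}
\text{if $\lambda$ is split, then integer points near $\lambda$ with $n$ large are disconnected.}
\end{equation}

\begin{Lemma}\label{dense}
If $\lambda$ is not split, then every orbit is dense in $S$.
\end{Lemma}

\begin{proof}
We first show that no orbit is finite. Suppose that $O$ is finite. Make it a directed graph with an edge $p(u)\to p(\Phi u)$ for each non-prong $u\in p^{-1}(O)$. Each vertex has two outgoing and two incoming edges, except that a prong $x$ removes one edge out of $p(x)$ and one edge into $-p(x)$. So the sets of prongs
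\[
X=\{x:p(x)\in O\},\qquad X'=\{x:-p(x)\in O\}
\]
have the same size. They are nonempty, since $O$ is not regular. By Lemmas~\ref{modtwo} and~\ref{basis}, all these prongs belong to one valley.

If $X\cap X'=\emptyset$, then $X=\{x\}$ and $X'=\{x'\}$. The band bounded by $x$ and $x'$ gives a generator whose one-sided limit takes $p(x)$ to $-p(x')$. Shifting $O$ slightly to that side gives a finite regular orbit, a contradiction.

Otherwise $O=-O$ and $X=X'$. Then $\tau$ acts on $p^{-1}(O)\setminus X$, without fixed points by Lemma~\ref{modtwo}. So $|X|$ is even, and $X=\{x,x'\}$. Add the edges $p(x)\to-p(x')$ and $p(x')\to-p(x)$, which are limits of edges from the band bounded by $x$ and $x'$. Now in-degree equals out-degree everywhere, so every edge lies on a directed cycle. Applying $\ell$ around the cycles shows that every edge has $\ell(b_e)=0$, and hence $b_e\in\Lambda_1$. Thus $O\subset p(x)+2\Lambda_1$. Since $-p(x)\in O$, we get $p(x)\in\Lambda_1$, contrary to Lemma~\ref{modtwo}.

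Density now follows by Imanishi's argument (see \cite[Section 3]{GLP}), which we recall. Let $U$ be the union of the orbits meeting an open interval $I$, and suppose that $U\neq S$. Mark one point of $I$ and all endpoints of the domains and ranges of the generators. The marked points cut the components of $U$ containing them into finitely many intervals, of length at least some $\delta>0$.

Take an unmarked component, and a shortest word moving a point of it into a marked component. Each step but the last maps one component onto another. The last step maps a component onto a union of the above intervals. So every component has length at least $\delta$. Hence $\partial U$ is a finite nonempty invariant set, which is impossible.
\end{proof}

\begin{Lemma}\label{nonsplit}
In odd type no generic point is split. In the other two types, some permitted cell with $\theta=0$ contains a nonempty open set with no split points. In even type the same holds for some cell with $\theta\neq0$.
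\end{Lemma}

\begin{proof}
Fold $S$ onto $[0,n]$ by identifying $s$ with $-s$. Four points of $C$ lie over each point of $(0,n)$. Over a finite regular orbit, all four miss $Y$.

In odd type the complement of $Y$ consists of the two trivial bands. They cover intervals $[0,t_0]$ and $[t_1,n]$ twice each. An outer band is symmetric and contains only one peak, so neither interval reaches the image of $c_1$. The intervals are therefore disjoint, and there is no finite regular orbit.

In the other types the complement of $Y$ consists of the outer bands. Take all $c_j$ in $(0,n/2)$, so that $(n,2n)$ is a single side of $P$. Put the even corner either at the smallest $c_j$, or in the ear $0$ adjacent to this long side. Let $R$ be one of the two arcs over the long side. Declare the arc before $R$ all minus and the arc after $R$ all plus. This defines a permitted cell. Each declared arc has length at most $n$, so the condition on the total amount of minus signs can be met for any weights.

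By our choices, each declared arc is at least as long as the next arc beyond it, and that next arc contains a valley. So the outer bands at the two peaks nearest to $R$ do not reach $R$. Thus $R\subset Y$. Since $R$ covers $(0,n)$, there is no finite regular orbit.
\end{proof}

\subsection{The flux}
Assume that $\lambda$ is not split. For a regular point $s$ with orbit $O$, the \emph{flux} $N(s)$ is the number of $\Phi$-orbits in $p^{-1}(O)$ that meet $Y$. Give $u\in p^{-1}(O)$ the \emph{level} $\ell(p(u)-s)\in2\Z$. By \eqref{level}, each of these $\Phi$-orbits is infinite and has exactly one point of $Y$ at each level.

An \emph{$m$-fold lift} over an open interval $U\subset S$ consists of distinct translations $g_1,\ldots,g_m\colon U\to Y$, such that each $p\circ g_i$ is a word and $\ell$ takes the same value on the translation amounts of all these words. For every $x\in U$, the points $g_i(x)$ then lie on distinct infinite $\Phi$-orbits.

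\begin{Lemma}\label{flux}
The flux has the same value $N$ at all regular points, and for finite $m\le N$ every point of $S$ has a neighborhood with an $m$-fold lift. The number $N$ is odd or infinite. It is infinite if some $c_j$ is different from $\theta$.
\end{Lemma}

\begin{proof}
If $N(s)\geq m$, then $m$ points of $Y$ at level zero give an $m$-fold lift near $s$. By Lemma~\ref{dense}, precomposing with words gives such a lift near every point. So the flux is at least $m$ at every regular point. This proves the first statement.

Suppose that $N$ is finite. Let $s$ be $p(r)$, or a point $c_j\neq\theta$. It is regular by Lemma~\ref{modtwo}. A generator takes $s$ to $-s$, so its orbit satisfies $O=-O$. Hence $\tau$ acts on $p^{-1}(O)$. It preserves $Y$ and satisfies $\tau\Phi\tau=\Phi^{-1}$, so it permutes the $N$ infinite $\Phi$-orbits.

If $\tau$ preserves the $\Phi$-orbit $(u_i)_{i\in\Z}$, then $\tau u_i=u_{a-i}$ for some $a$. If $a$ were odd, then $\Phi\tau$, which is $u\mapsto-u$, would fix a point of the orbit. But its fixed points lie over $\theta$, and Lemma~\ref{modtwo} excludes this. So $a$ is even, and the orbit contains exactly one fixed point of $\tau$. Therefore $N$ has the same parity as the number of fixed points of $\tau$ in $p^{-1}(O)$ whose $\Phi$-orbits meet $Y$.

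For $s=p(r)$ the only fixed point is $r$, which lies in $Y$. So $N$ is odd. For $s=c_j$ the fixed points are the two peaks over $c_j$. In odd type both lie in $Y$. In the other types they form a $\Phi$-orbit of length two that misses $Y$. In either case $N$ is even, a contradiction.
\end{proof}

\begin{Prop}\label{gcd}
Suppose that $\lambda$ is not split and $N=\infty$. Then an integer point near $\lambda$ is connected if and only if the values of $\Lambda_0$ at that point have greatest common divisor $1$.
\end{Prop}

\begin{proof}
Let $m=120k$. By Lemma~\ref{flux} and compactness, there is a $t>0$ such that every $s\in S$ has an $m$-fold lift over $(s-2t,s+2t)$. We take $t$ smaller than $n$ and than all distances between prongs. Let $Z\subset C$ be the $t$-neighborhood of the prongs. There are $3(2k-7)$ prongs, so $|Z|<12kt$.

Fix $s$, and let $I$ be the interval of length $t/10$ centered at $s$. For $x\in I$ and $1\le i\le m$, follow the sequence $g_i(x),\Phi g_i(x),\ldots$ up to and including its first point in $Z$. Suppose that these sequences were pairwise disjoint. The starting points of those that never reach $Z$ would have disjoint forward images, and so would form a null set. The other starting points would map injectively into $Z$ by a piecewise translation. This is impossible, because $m|I|=12kt$.

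So two sequences meet. They come from points $x\neq x'$, since the $g_i(x)$ lie on distinct $\Phi$-orbits. Each step starts outside $Z$, and so is given by a generator on a $t$-neighborhood. Hence translation by $x'-x$ is a word on $(x-t,x+t)$, and $0<|x'-x|<t/10$.

Do this for finitely many points $s$, spaced at most $t/2$ apart around $S$. The resulting words persist near $\lambda$. Take an integer point near $\lambda$, and measure lengths after scaling it to the size of $\lambda$. Let $f$ assign to each half-odd integer of $S$ the component containing its sphere. On each interval $(s-0.8t,s+0.8t)$, the function $f$ has a period less than $t/10$. Consecutive intervals overlap in length more than $t$. By the theorem of Fine and Wilf, $f$ has a period less than $t/10$ on all of $S$.

Each generator preserves $f$ on an interval longer than this period. So each $2b_e$ is a period of $f$ on all of $S$. Together with $2n$, these generate $2\Lambda_0$. Thus the components are the orbits of the half-odd integers under $s\mapsto\pm s+2\Lambda_0$. Their number is the stated greatest common divisor.
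\end{proof}

\subsection{Counting}
Complete $n$ to a basis of $\Lambda$. The other $d$ basis elements are coordinates on the slice $n=1$ of the cell, and we use them to normalize volume. Let $A$ be the total volume of the non-split generic points in the permitted cells with $\theta=0$. Let $B$ be the corresponding volume for $\theta\neq0$. These numbers depend only on $k$ and the type. By Lemma~\ref{nonsplit}, $A>0$, and $B>0$ exactly in even type.

\begin{Prop}\label{count}
The permitted cells with $\theta=0$ contain $AJ_d(n)+o(n^d)$ connected diagrams with $n$ diagonals. If $k\geq6$, those with $\theta\neq0$ contain $BnJ_{d-1}(n)+o(n^d)$.
\end{Prop}

\begin{proof}
In these cells some $c_j$ differs from $\theta$. By Lemma~\ref{flux}, every generic point has a neighborhood in which either \eqref{splitdisc} or the conclusion of Proposition~\ref{gcd} holds. The two alternatives exclude each other on any open set. Generic points have full measure. So, apart from a Jordan measurable set of volume less than $\varepsilon$, the slice is a finite disjoint union of boxes, each inside one such neighborhood.

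The leftover set contributes at most $(\varepsilon+o(1))n^d$ diagrams. A box of the first kind contributes none for large $n$. In a box $V$ of the second kind, we count integer points whose coordinates have no common factor with $n$, ignoring the coordinate $\theta$ if $\theta\neq0$. By M\"obius inversion there are $\operatorname{vol}(V)J_d(n)+o(n^d)$ of these if $\theta=0$, and $\operatorname{vol}(V)\,nJ_{d-1}(n)+o(n^d)$ if $\theta\neq0$. Now let $\varepsilon\to0$.
\end{proof}

\begin{Prop}\label{constant}
In odd type, $A$ is given by the formula in Theorem~\ref{main}(3).
\end{Prop}

\begin{proof}
By Lemma~\ref{nonsplit}, $A$ is the total volume of the cells. We count in two ways all admissible diagrams whose systems have two ears and $k-3$ parallel classes.

At each ear, remove genus 2 components for as long as both junctions are peaks. Each removal decreases $n$ by one. Apart from a set of lower dimension, the result lies in a cell. The process is reversed by specifying how many components were removed at each ear. So the number of these diagrams is asymptotic to
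\[
\sum_{n'\le n}(n-n'+1)A\,n'^{\,d}\sim\frac{A\,n^{3k-9}}{(3k-10)(3k-9)}.
\]

Now count directly, ordering the two ears. There are $k$ choices for the unused side in the first ear. The two routes around $\partial P$ between the ears use $a$ and $k-2-a$ sides, where $1\le a\le k-3$. On each route, the numbers of endpoints on the sides form a composition of $n$. Let $y$ mark the number of endpoints on a side, and let $z$ mark half the sum of the signs on its two arcs. A side has generating function
\[
\sum_{l\geq0}y^l\sum_{x,x'=0}^lz^{\,l-x-x'}=\frac{1+y}{(1-y)(1-yz)(1-y/z)}.
\]
Expanding the three geometric series, the coefficient of $y^nz^{tn}$ in its $a$th power is $2^af_a(t)n^{3a-2}+O(n^{3a-3})$. The sums of the signs on the two routes must cancel. So the number of diagrams is asymptotic to
\[
\frac k2\,2^{k-2}\,n^{3k-9}\sum_{a=1}^{k-3}\int_{-1}^1f_af_{k-2-a}\,dt.
\]
Comparing the two counts gives the formula.

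For $0\le t\le1$ we have
\[
f_1=\frac{1-t}2,\qquad f_2=\frac{(1-t)^3(1+3t)}{96},\qquad f_3=\frac{(1-t)^5(1+5t+8t^2)}{26880}.
\]
The integrals of $f_1f_2$, $f_1f_3$, and $f_2^2$ over $[-1,1]$ are $1/320$, $19/1935360$, and $1/16128$. These give $A=15/4$ for $k=5$ and $A=79/280$ for $k=6$.
\end{proof}

\section{Surface Counts for Five Tangles of Even Type}\label{five}

It remains to treat the cells with $k=5$ and $\theta=c_1$. We may assume that $0<\theta<n$. All four outer bands are now trivial. They cover, twice each, intervals
\[
[0,t_1],\qquad[t_2,\theta],\qquad[\theta,t_3],\qquad[t_4,n]
\]
of $[0,n]$. The second band uses both arcs over the side $(0,\theta)$, and the first uses one of them. So $t_1\le t_2$, and likewise $t_3\le t_4$. In particular no generic point is split.

\begin{Lemma}\label{dichotomy}
At a generic point of such a cell, either $N=\infty$, or the four intervals cover $[0,n]$.
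\end{Lemma}

\begin{proof}
Suppose that $N$ is finite and that the intervals do not cover. An uncovered point has both $p$-preimages in $Y$, so $N\geq2$.

For $u\in Y$ with $p(u)$ regular, let $L(u)$ be the set of points of $Y$ over the same orbit and at the same level as $u$. These sets have $N$ elements and partition almost all of $Y$. Cover $S$ by finitely many intervals with endpoints in $\Lambda$, each carrying an $N$-fold lift. Over one such interval,
\[
L(u)=\{\Psi^jg_i(p(u)):1\le i\le N\}
\]
for a fixed $j\in\Z$. So $Y$ is a finite union of intervals with endpoints in $\Lambda$, on each of which $L(u)-u$ is a constant subset of $\Lambda$. The points that come first in their sets $L(u)$ therefore form, up to a null set, a finite union of intervals with endpoints in $\Lambda$. Its length is $|Y|/N$. Hence $|Y|\in N\Lambda$.

Each outer band ends at a valley other than the root, and at most two end at the same valley. If they ended in two pairs, we would have $t_1=t_2$ and $t_3=t_4$. So some valley $y$ ends exactly one outer band. Now $|Y|$ is $4n$ minus the total length of the outer bands. In the basis of $\Lambda$ formed by $n$, $\theta$, and the three non-root valleys, the coefficient of $y$ in $|Y|$ is therefore $\pm2$. Thus $N$ divides $2$. But $N$ is odd by Lemma~\ref{flux}, a contradiction.
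\end{proof}

\begin{Prop}\label{fivecount}
The number of connected diagrams with $n\le G$ in these cells, divided by $G^5$, has a limit as $G\to\infty$.
\end{Prop}

\begin{proof}
Divide the slice into boxes and a small remainder, as in Proposition~\ref{count}. Boxes near a point with $N=\infty$ are counted as before.

Near a generic point where the four intervals cover, each sphere is joined to itself by exactly one chord from a trivial band. Delete the trivial bands. What remains of $C$ closes up to a circle of length $2n$, which runs once from $0$ to $n$ and back. Regard it as the equator of a 2-sphere. In the southern hemisphere, join the two remaining punctures over each diagonal by parallel arcs. In the northern hemisphere, draw the remaining chords, which form three nested families.

Puncture the 2-sphere at both ends of the southern family and at the innermost end of each northern family. We obtain a multicurve on the 5-punctured sphere whose components correspond to those of the surface. The widths of the three families and the twist along the equator are linear local coordinates on the space of measured laminations, and their integer points are the multicurves. They generate the same lattice as $n$ and the centers of the three families, which is $\Lambda_0$. The remaining coordinate is $\theta$.

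Theorem~\ref{mirz}, summed over $\theta$, now gives the limit for the cone over each such box. The remainder contributes $O(\varepsilon G^5)$.
\end{proof}

The curves in this proof are meanders with five minimal arcs. These were counted by Delecroix, Goujard, Zograf, and Zorich \cite{DGZZ} when the number of crossings is bounded above. Extending Theorem~\ref{main}(2) to this case would require a count with the number of crossings fixed.

\section{Distinctness of Surfaces from Diagrams}\label{distinct}

We now prove Theorem~\ref{classify}. The cut-and-paste arguments are in the style of Oertel \cite{Oer} and Wu \cite{Wu}, and recovering a surface from its meridional compressions is an idea used in \cite{Bas}.

\begin{Lemma}\label{tangle}
Let $H$ be the exterior of a rational tangle with denominator $q\geq2$. On $\partial H$, let $\alpha$ be the axis and let $\mu,\mu'$ be the meridians of the two strands.
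\begin{enumerate}
\item Every essential disk in $H$ meets $\alpha$ at least twice.
\item Suppose that a curve $\gamma\subset\partial H$ misses $\alpha\cup\mu$ and cobounds an annulus in $H$ with $\mu$. Then either $\gamma$ is parallel to $\mu$, or $q=2$ and $\gamma$ cannot be isotoped off $\mu'$.
\item Suppose that an essential disk meets the boundary of a face in only two points. Then $q=2$, and the disk cannot be isotoped off the meridian of the strand that ends on the other face.
\end{enumerate}
\end{Lemma}

\begin{proof}
Attaching a 2-handle along $\alpha$ gives the exterior of a 2-bridge link of determinant $q$. Its group is freely indecomposable and not cyclic. So $\alpha$ lies in no proper free factor of $\pi_1H$, which gives (1).

For (2), first let $q$ be odd. Filling in the strand of $\mu$ gives a solid torus in which $\gamma$ is null-homotopic and $\alpha$ is not. Since $\gamma$ misses $\alpha$, it bounds a disk on the boundary torus. By homology this disk contains exactly one end of the filled strand. So $\gamma$ is parallel to $\mu$.

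Now let $q$ be even. Then $\alpha$ separates $\partial H$ into two once-holed tori, containing $\mu$ and $\mu'$ respectively. The curve $\gamma$ is homologous to $\pm\mu$ in $H$. If it lies in the first torus, it is therefore parallel to $\mu$. If it lies in the second, it is essential there and not parallel to $\mu'$. The annulus then caps off to a spanning disk for one component of the 2-bridge link, meeting the other component once. Both components are unknotted, so this is the Hopf link and $q=2$.

In (3), both points lie on $\alpha$, by (1). If $q$ is odd, the disk misses $\mu\cup\mu'$. It is then the disk separating the strands, which meets $\alpha$ at least $2q$ times. So $q$ is even, and the disk meets the face in an arc separating the two ends of one strand, say that of $\mu$. Band the disk to itself along half of $\alpha$. This gives an annulus from $\mu$ to a curve on the other side of $\alpha$, and (2) applies.
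\end{proof}

A \emph{partial surface} is obtained from a rigid diagram by using only some of its chords. Whenever a chord is used, all chords beneath it must be used. Let $F$ be a partial surface.

Take disjoint tubular neighborhoods $V_K$ and $V_\alpha$ of the knot and the axis. We may arrange that $F$ consists of parallel copies of faces outside them. Inside them, $F$ is a product of planar arcs with a circle. In $V_K$ these arcs are the used chords and radial segments running to the remaining punctures. In $V_\alpha$ they are the middle parts of the diagonals.

The surface $F$ cuts $\partial V_K\cup\partial V_\alpha$ into annuli. Call such an annulus \emph{closed} if it is cut off by a single planar arc joining its two adjacent endpoints. We absorb the resulting collar into the outside, and regard the closed annulus as part of $F$. The other annuli are \emph{open}.

The open annuli cut the complement of $F$ into pieces. An \emph{outside piece} is either a face times an interval, or the exterior of a row of $j\geq1$ consecutive tangles. It has three annuli on its boundary, and:
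\begin{itemize}
\item in a product piece all three annuli are open, by admissibility;
\item if $j=1$, the annulus along the axis is open, because diagonals join non-adjacent sides;
\item an annulus running along a clasp alone is open, by rigidity.
\end{itemize}

\begin{Lemma}\label{pieces}
Let $R$ be an outside piece.
\begin{enumerate}
\item Every essential disk in $R$ crosses the cores of the open annuli at least twice.
\item If an annulus in $R$ joins the core of an open annulus on $\partial V_K$ to a curve $\gamma\subset F$, then $\gamma$ is parallel in $F$ to a meridian on $\partial V_K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both claims are immediate for a product; in (2), linking number shows that $\gamma$ is not parallel to the axis. For $j=1$ they follow from Lemma~\ref{tangle}(1) and (2).

Let $j\geq2$, and let $\mathcal D$ be the union of the faces between consecutive tangles of the row. These are incompressible by Lemma~\ref{tangle}(1). Choose the cores of the annuli disjoint from $\mathcal D$. Let $E$ be a counterexample, to (1) first and then to (2), with $|E\cap\mathcal D|$ minimal. Surgery along innermost disks and outermost arcs of $\mathcal D$ shows that every component of $E\cap\mathcal D$ is essential in $\mathcal D$. In (2), the disk split off by such a surgery is inessential by (1), so the class of $\gamma$ does not change.

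Suppose that $E\cap\mathcal D$ contains an arc. When $E$ is an annulus, both ends of each arc lie on $\gamma$. So there is an outermost subdisk of $E$, and there are two when $E$ is a disk. Such a subdisk is essential in one tangle exterior and meets the boundary of a face in two points. By Lemma~\ref{tangle}(3), this tangle has $q=2$ and lies at an end of the row, and the subdisk crosses the annulus along its outer clasp. That annulus is open. This is a contradiction in both cases.

So there are no arcs. If $E$ is a disk, it lies in one tangle exterior and misses the axis, contrary to Lemma~\ref{tangle}(1). If $E$ is an annulus, its part adjacent to $\gamma$ lies in one tangle exterior. The other boundary of this part is a meridian, by linking number. Apply Lemma~\ref{tangle}(2). Its second alternative would make $\gamma$ cross the annulus along an outer clasp, which is open. So the first alternative holds.
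\end{proof}

A \emph{cut disk} for $F$ is a disk that meets $F$ exactly in its boundary and meets $K$ transversely once, and whose boundary does not bound a once-punctured disk in $F$. A used chord is \emph{maximal} if it lies beneath no other used chord. The tube of a maximal chord has an obvious cut disk, its cross-section.

\begin{Lemma}\label{cut}
A partial surface is incompressible in $S^3\setminus K$. Every cut disk is isotopic, through cut disks, to the cross-section of the tube of a maximal chord.
\end{Lemma}

\begin{proof}
A piece inside $V_K$ or $V_\alpha$ is the product of a planar region $Q$ with a circle. An essential disk in it must cross every side of $Q$. Either $Q$ meets $K$, or it has at least two open sides. So Lemma~\ref{pieces}(1) also holds for these pieces, for disks disjoint from $K$.

Choose a compressing disk that meets the open annuli minimally. Innermost disk and outermost arc surgeries show that the intersection consists of spanning arcs of the annuli. An outermost subdisk would cross the open annuli just once, so the intersection is empty. This contradicts Lemma~\ref{pieces}(1). Thus $F$ is incompressible.

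Let $E$ be a cut disk. Perform the same surgeries. Since $F$ is incompressible, they preserve the isotopy class of $\partial E$ in $F$. Any remaining arc would give an outermost subdisk missing $K$, which is again impossible. So only circles surrounding the point $E\cap K$ remain, and by linking number they lie on $\partial V_K$. The part adjacent to $\partial E$ lies in one piece. By Lemma~\ref{pieces}(2), or directly if the piece is inside $V_K$, the curve $\partial E$ is parallel in $F$ to a meridian in $V_K$.

Isotope the original disk $E$ so that its boundary is this meridian, and remove trivial circles of $E\cap\partial V_K$. Outside $V_K$, it then consists of annuli with meridional boundary. These are boundary parallel because $K$ is prime. The solid tori that they cut off cannot contain one of the incompressible 4-holed spheres. So $E$ can be pushed into $V_K$.

There $E$ is isotopic to the disk obtained by revolving an arc that runs from $K$ to a planar arc of $F$. This planar arc is not a radial segment, since $E$ is a cut disk. So it is a maximal chord.
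\end{proof}

\begin{proof}[Proof of Theorem~\ref{classify}]
The surface of a rigid diagram is incompressible by Lemma~\ref{cut}. Its components have negative Euler characteristic, so it is essential.

For distinctness we prove a stronger statement. Let $F,F'$ be partial surfaces. Let $\psi$ be a homeomorphism of $(S^3,K)$, isotopic to the identity as a map of pairs, with $\psi(F)=F'$. We claim that $F$ and $F'$ have the same system and the same chords, and that $\psi$ takes each remaining puncture to the corresponding puncture of $F'$. We use induction on the number of chords of $F$.

Suppose that $F$ has no chords. Then $F'$ has none, since it has no cut disk. The fibration gives a homomorphism from the knot group onto the reflection group of $P$. It also gives an equivariant map from the universal cover of the knot exterior to $\mathbb H^2$. The stabilizer of a lift of one of the spheres maps onto an infinite dihedral group. The axis of this group projects to the common perpendicular of the two sides joined by the diagonal, and so determines the diagonal.

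A lift $\tilde\psi$ of $\psi$ commutes with all deck transformations. So it takes each lifted sphere to one with the same stabilizer, and hence the same axis. It follows that the systems agree.

The map $\tilde\psi$ preserves each boundary plane of the universal cover. The lifted punctures on such a plane are naturally indexed by $\Z$, and $\tilde\psi$ shifts them. Since $K$ is transverse to the fibers, the corresponding lift of $K$ unfolds onto a mirror line in $\mathbb H^2$. The axes belonging to the lifted punctures cross this line in order, and only finitely many punctures share an axis. As $\tilde\psi$ preserves the axes, the shift is zero. This proves the claim when there are no chords.

Now suppose that $F$ has a chord, and let $E$ be the cross-section for a maximal one. By Lemma~\ref{cut}, we may isotope $\psi$ so that $\psi(E)$ is the cross-section for a maximal chord of $F'$. Compress along these two disks. We obtain partial surfaces with one chord fewer, and $\psi$ takes one to the other. By induction they agree and $\psi$ fixes their punctures. Since $\psi$ preserves the orientation of $K$, the two removed chords agree as well.
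\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (4) is in Proposition~\ref{fourprop}. Part (2) follows from Lemma~\ref{cells} and Proposition~\ref{count}, and part (3) is Proposition~\ref{constant}.

For (1), recall that $\sum_{n\le G}J_m(n)\sim G^{m+1}/((m+1)\zeta(m+1))$. Summing Proposition~\ref{fourprop} or part (2) gives the asymptotic formula, except for five tangles of even type. In that case, sum the first statement of Proposition~\ref{count} and add Proposition~\ref{fivecount}. For $k\geq5$, the upper bound on $a_K(g)$ holds because cells have dimension $d+1$. The lower bound follows from Proposition~\ref{count}, since $A>0$ and $J_d(n)\geq n^d/\zeta(d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{irregular}]
Fix a prime $p$, and let $n$ tend to infinity through powers of $p$. Since $\sum_{m\mid n}J_d(m)=n^d$, Theorem~\ref{main}(2) gives
\[
n^{-d}\sum_{m\mid n}a_K(m+1)\longrightarrow A+B\,\frac{p^d-p}{p^d-1}.
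\]
As $B>0$, these limits take infinitely many values as $p$ varies. A quasi-polynomial divided by $n^d$ has only finitely many limit points.
\end{proof}

\textit{Remark}. At $k=4$, the expression in Theorem~\ref{main}(3) equals $8$, which is Basilio's constant. Also, for $k=4$ there are $12$, $38$, and $88$ admissible diagrams with $n=1,2,3$. These are the first coefficients of the generating function for the $(4,3,3,3)$ pretzel knot that is reported in \cite{Bas} from a computer calculation.

\end{document}
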